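# Volatility of volatility and the likelihood of stochastic volatility models: high-frequency asymptotics under misspecification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic behavior of the exact likelihood of a stochastic volatility diffusion, evaluated at $n$ returns from a fixed time interval. The model may have leverage and any number of latent factors, and it need not be correct: the true log-price and log-variance are only assumed to be continuous Itô semimartingales. We show that the log-likelihood falls short of that of an observer of the spot variance by $\sqrt n$ times an explicit functional of the volatility of volatility and the leverage. For the true law, this functional is $2^{-3/2}$ times the integral of the unspanned volatility of the log-variance, and no other density does better. We deduce the growth of Bayes factors, the second term in the expansion of Gantert's relative entropy, and the limits of posterior distributions and maximum likelihood estimators. In particular, the maximum likelihood estimator of the log-normal model consistently estimates the quadratic variation of the log-variance, even when that model is false.

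**Keywords:** volatility of volatility, leverage, exact likelihood, misspecification, Bayes factor, relative entropy, Fourier analysis.

**JEL Classification:** C11, C13, C58.

## 1 Introduction

There are two ways of learning about the volatility of volatility from prices. One can measure it non-parametrically from high-frequency returns, or one can fit a stochastic volatility model by likelihood methods and read it from the parameters. The first approach has a developed limit theory. The second is the standard way of estimating and comparing models, but little is known about what it measures at high frequency.

On the non-parametric side, Vetter (2015) proves a central limit theorem at the rate $n^{1/4}$ and uses it for specification testing. Toscano, Livieri, Mancino and Marmi (2022), whose work is our starting point, reach the same rate with the Fourier method and mention model calibration among their motivations. Liu (2026) finds the minimax rates in the presence of jumps.

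On the likelihood side, simulation methods have been in use since Jacquier, Polson and Rossi (1994) and Kim, Shephard and Chib (1998), and Bayes factors are now computed from five-minute returns (Chan and Zhang, 2026). The available theory concerns other settings.

- Hoffmann (2002) shows that $n^{1/4}$ is the optimal rate in a correctly specified one-factor model without leverage.
- Douc and Moulines (2012) study misspecified hidden Markov models, and Zhang and Xiao (2026) prove local asymptotic normality for a discrete-time fractional volatility model. Both use a fixed frequency and a long span.
- Nguyen (2026) treats the exact high-frequency likelihood of observed diffusions and lists latent factors among the open problems.
- Xiu (2010) and Ogihara (2019) study misspecified Gaussian quasi-likelihoods for the volatility itself.

In this paper we compute the high-frequency limit of the exact likelihood of a latent-volatility diffusion under a general data-generating process. Let $\lambda$ and $\kappa$ be the loadings of the true log-variance on the price shock and on an orthogonal shock, and let $\bar\lambda,\bar\kappa$ be the loadings prescribed by the model. We prove that the log-likelihood ratio of the true law against the model is equivalent to
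$$\frac{\sqrt n}{4\sqrt2}\int_0^1\inf\frac{(\lambda_t-\bar\lambda)^2+(\kappa_t-\bar\kappa)^2}{\bar\kappa}\,dt .$$
The infimum runs over the loadings that the model allows at the current level of the variance. Thus, to leading order, the likelihood ranks models by their volatility of volatility and leverage alone. The formula also identifies the limit of likelihood-based estimators, which links the two approaches. To our knowledge, neither this limit nor the consistency of the exact maximum likelihood estimator in this regime was available.

The formula has antecedents. Nelson and Foster (1994) and Nelson (1996) compute the errors of misspecified ARCH filters and smoothers, and our constant can be guessed from their theory. For signals in Gaussian white noise, Weissman (2010) expresses relative entropy through mismatched filtering, and Kutoyants (2020) studies the estimation of the volatility of a hidden linear system. A recent preprint (arXiv:2612.46621) interprets the mean volatility of a martingale as an entropy.

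The difficulty here is that the likelihood is an integral over the paths of a nonlinear diffusion, evaluated at data which are exponentially unlikely under the model. We bound it from above with block-wise Fourier statistics, in the spirit of Malliavin and Mancino (2009) and Reiß (2011). We bound it from below by importance sampling along an approximate smoother.

Section 2 sets out the assumptions, and Section 3 states the limit theorems. Section 4 applies them to estimation and model comparison, and Section 5 concludes. Appendix A contains the proofs and Appendix B three auxiliary lemmas.

## 2 Likelihoods: definitions and assumptions

The log-price $X$ is observed at the times $t_i=i/n$, $0\le i\le n$. We write $\Delta_iX=X_{t_i}-X_{t_{i-1}}$ and $\mathbf X_n=(\Delta_iX)_{i\le n}$. The only assumption on the data is the following.

**(A.I)** On a filtered probability space satisfying the usual conditions and carrying a two-dimensional Brownian motion $(W,B)$,
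$$dX_t=b_t\,dt+e^{Y_t/2}dW_t,\qquad dY_t=a_t\,dt+\lambda_t\,dW_t+\kappa_t\,dB_t ,$$
where $a,b,\lambda$ and $\kappa\ge0$ are progressively measurable and locally bounded.

Put $v=e^Y$, $\theta=(\lambda,\kappa)$ and $\gamma=|\theta|$. Then $d[v]_t=v_t^2\gamma_t^2dt$, the leverage correlation is $\lambda/\gamma$, and $\kappa$ is the part of the volatility of $Y$ that is not spanned by the price. The process $\theta$ need not be continuous, and it may vanish.

By Lemma B.1, $\mathbf X_n$ has a density $q_n$. Let $\phi(\cdot\,;s)$ be the centered normal density with variance $s$. Our benchmark is the log-likelihood of an observer of the spot variance,
$$\ell_n^*=\sum_{i=1}^n\log\phi(\Delta_iX;v_{t_{i-1}}/n).$$

A *model* is a diffusion with latent state $S=(\bar Y,Z)$ in $\mathcal S=\mathbb R\times\mathcal Z$. Here $d\ge1$, and $\mathcal Z\subset\mathbb R^{d-1}$ is open and convex (a point if $d=1$). The dynamics are
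$$d\bar X=\bar b(S)\,dt+e^{\bar Y/2}d\bar W,\qquad dS=\bar a(S)\,dt+\Lambda(S)\,d\bar W+\Gamma(S)\,d\bar B ,$$
where $(\bar W,\bar B)$ is a Brownian motion in $\mathbb R^{1+d}$ and $\Gamma$ is lower triangular with positive diagonal. The model's counterpart of $\theta$ is $\bar\theta=(\bar\lambda,\bar\kappa):=(\Lambda^1,\Gamma^{11})$, a function of $s=(y,z)\in\mathcal S$.

**(M.I)** The coefficients are $C^\infty$, the solution stays in $\mathcal S$ from every starting point, and $S_0$ has a positive continuous density $p_0$.

**(M.II)** The function $\Gamma^{-1}\Lambda$ is bounded. For each $R$, $\bar b$ is bounded on $\{y\le R\}$. On each strip $\{|y|\le R\}$, the functions $\bar a^1$, $\bar\theta$, $1/\bar\kappa$, $\partial_y\bar\theta$ and the drift and diffusion coefficients of the Itô process $\bar\theta(S)$ are bounded.

We denote by $p_n$ the density of the $n$ returns under the model, in the version (A.2) below. Thus $p_n(\mathbf X_n)$ is the exact likelihood.

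**Remark 2.1.** For $d=1$, (M.II) only requires that the correlation stay away from $\pm1$ and that $\bar b$ be bounded on each $\{y\le R\}$. The log-normal model, the GARCH diffusion, the 3/2 model and the Heston model under the Feller condition are therefore covered.

The two-factor Heston model with Feller factors $v_1,v_2$ and correlations in $(-1,1)$ is covered too. Take $z=v_1/(v_1+v_2)$, and note that $\bar\theta$ is smooth in $(v_1,v_2)$ up to the axes, away from the origin. So is any uniformly elliptic model on $\mathbb R^d$ whose coefficients $\bar a,\bar b,\Lambda,\Gamma$ are smooth and bounded together with their derivatives. This includes stochastic volatility of volatility and stochastic correlation with bounded ranges.

## 3 Limit theorems

For $\theta=(\lambda,\kappa)$ and $\bar\theta=(\bar\lambda,\bar\kappa)$ with $\bar\kappa>0$, define
$$c(\theta,\bar\theta)=\frac{(\lambda-\bar\lambda)^2+\kappa^2+\bar\kappa^2}{4\sqrt2\,\bar\kappa}=\frac{\kappa}{2\sqrt2}+\frac{|\theta-\bar\theta|^2}{4\sqrt2\,\bar\kappa}.\tag{3.1}$$
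All limits in probability refer to the true law in (A.I).

**Theorem 3.1.** *Under (A.I), (M.I) and (M.II), as $n\to\infty$,*
$$\log p_n(\mathbf X_n)=\ell_n^*-\sqrt n\,\mathcal C+o_{\mathbb P}(\sqrt n),\qquad \mathcal C:=\int_0^1\inf_{z\in\mathcal Z}c\big(\theta_t,\bar\theta(Y_t,z)\big)\,dt .$$

The next result treats the true density and requires no Markov structure.

**Theorem 3.2.** *Under (A.I),*
$$\log q_n(\mathbf X_n)=\ell_n^*-\frac{\sqrt n}{2\sqrt2}\int_0^1\kappa_t\,dt+o_{\mathbb P}(\sqrt n).$$
*For any sequence of probability densities in place of $q_n$, the same relation holds with "$\le$".*

The unspanned volatility of volatility is therefore the exact price, in logarithmic score, of not observing the variance. Subtracting the two expansions gives the formula announced in the introduction.

**Corollary 3.3.** *Under the assumptions of Theorem 3.1, in probability,*
$$\frac1{\sqrt n}\log\frac{q_n(\mathbf X_n)}{p_n(\mathbf X_n)}\longrightarrow\frac1{4\sqrt2}\int_0^1\inf_{z\in\mathcal Z}\frac{|\theta_t-\bar\theta(Y_t,z)|^2}{\bar\kappa(Y_t,z)}\,dt .$$

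**Remark 3.4.** The infimum is inside the integral, because the additional factors can be moved at a negligible cost. Only the range of loadings that they generate matters, and their dynamics do not.

One can also quantify what is lost by using a single factor. Let $\langle\cdot\rangle$ denote conditional expectation on $([0,1],dt)$ given the map $t\mapsto Y_t$. Minimizing $\langle c(\theta,\bar\theta)\rangle$ over $\bar\theta$ shows that every one-factor model has
$$\mathcal C\ge\frac1{2\sqrt2}\int_0^1\big(\langle\gamma^2\rangle-\langle\lambda\rangle^2\big)^{1/2}dt .$$
This exceeds the constant in Theorem 3.2 unless $\theta_t$ is a function of $Y_t$ for almost every $t$.

Gantert (1991) introduced the specific relative entropy of a martingale as the term of order $n$ in the relative entropy of its increments; see also Backhoff-Veraguas and Unterberger (2023). Theorem 3.2 yields the next term.

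**Corollary 3.5.** *Suppose that (A.I) holds with $b=0$ and with $Y,a,\theta$ bounded. The relative entropy of the law of $\mathbf X_n$ with respect to that of the increments of a standard Brownian motion equals*
$$\frac n2\,\mathbb E\int_0^1(v_t-1-\log v_t)\,dt-\frac{\sqrt n}{2\sqrt2}\,\mathbb E\int_0^1\kappa_t\,dt+o(\sqrt n).$$

## 4 Estimation and comparison of misspecified models

Consider models on a common state space, indexed by $\vartheta$ in a compact metric space $\Theta$.

**(P)** Each model satisfies (M.I) and (M.II), with bounds in (M.II) that are uniform in $\vartheta$. The map $\vartheta\mapsto\bar\theta_\vartheta$ is continuous for uniform convergence on strips, and $p_{n,\vartheta}(x)$ is jointly measurable.

The limit $\mathcal C(\vartheta)$ in Theorem 3.1 is then a random continuous function. Let $\mathcal C_{\min}$ be its minimum.

**Theorem 4.1.** *Suppose that (A.I) and (P) hold.*

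*(i) For any prior $\Pi$ with full support,*
$$\log\int p_{n,\vartheta}(\mathbf X_n)\,\Pi(d\vartheta)=\ell_n^*-\sqrt n\,\mathcal C_{\min}+o_{\mathbb P}(\sqrt n).$$
*For each $\epsilon>0$, the posterior mass of $\{\mathcal C>\mathcal C_{\min}+\epsilon\}$ tends to zero in probability.*

*(ii) Let $\Theta_n$ be increasing finite sets with dense union and $\log|\Theta_n|=o(\sqrt n)$. If $\hat\vartheta_n$ maximizes the likelihood over $\Theta_n$, then $\mathcal C(\hat\vartheta_n)\to\mathcal C_{\min}$ in probability.*

*(iii) The same holds for a maximizer over all of $\Theta$, provided that $\Theta$ is a Euclidean box, $p_{n,\vartheta}(x)$ is $C^1$ in $\vartheta$, and for every $r\ge1$*
$$\sup_\vartheta\int|\nabla_\vartheta\log p_{n,\vartheta}|^r\,p_{n,\vartheta}\,dx\le C_r\,n^{C_r}.\tag{4.1}$$

By (i), the log Bayes factor between two families is $\sqrt n$ times the difference of their values of $\mathcal C_{\min}$, up to $o_{\mathbb P}(\sqrt n)$. For the classical one-factor families, the minimizer is explicit.

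**Corollary 4.2.** *In Theorem 4.1, let $d=1$ and $\bar\theta_\vartheta(y)=G(y)(\vartheta_1,\vartheta_2)$ with $G>0$. The other components of $\vartheta$ are arbitrary. Define $\vartheta_1^*$ and $\vartheta_2^*\ge0$ by*
$$\vartheta_1^*=\frac{\int_0^1\lambda_t\,dt}{\int_0^1G(Y_t)\,dt},\qquad (\vartheta_1^*)^2+(\vartheta_2^*)^2=\frac{\int_0^1\gamma_t^2/G(Y_t)\,dt}{\int_0^1G(Y_t)\,dt}.$$
*On the event that $\Theta$ allows the value $(\vartheta_1^*,\vartheta_2^*)$, the posterior and the estimators of $(\vartheta_1,\vartheta_2)$ converge to it in probability.*

In the log-normal model, $G=1$ and $\bar a$ is affine. We take $\bar b$ affine in $e^y$ and a fixed Gaussian initial law, and we verify (4.1) in Section A.8. The exact maximum likelihood estimator of the squared volatility of volatility then converges to $[\log v]_1$ under (A.I) alone, provided that the parameter box contains the limit. No bandwidth or cutting frequency is involved.

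In the Heston model, $G(y)=e^{-y/2}$, and the fitted squared volatility of volatility converges to
$$\frac{\int_0^1v_t^{-3/2}\,d[v]_t}{\int_0^1v_t^{-3/2}\,d[X]_t}.$$
A calibration based on the Fourier estimators converges instead to $[v]_1/[X]_1$. Both limits are time averages of $d[v]/d[X]$, with weights $v^{-1/2}$ and $v$ respectively. The likelihood therefore emphasizes calm periods. It gives the smaller value when $d[v]/d[X]$ is an increasing function of $v$, as in the 3/2 model.

## 5 Conclusions

We have identified the term of order $\sqrt n$ in the exact log-likelihood of multi-factor stochastic volatility diffusions, for a general continuous data-generating process. It depends on a model only through the volatility of volatility and leverage that the model allows. It governs Bayes factors and the limits of likelihood-based estimators.

Our remainders are $o_{\mathbb P}(\sqrt n)$, so we obtain limits of estimators but not their asymptotic distributions. Jumps, rough volatility, microstructure noise and irregular sampling are not covered. Assumption (M.II) also excludes fitted models in which an additional factor makes the drift or the volatility of $\bar Y$ unbounded at a fixed level of the variance.

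## Appendix A: proofs

Steps I and II bound the likelihood from above, and Steps III and IV bound it from below. We write "w.h.p." for "with probability tending to one". We often use that $F\ge0$ and $\mathbb EF\le1$ imply $\log F\le\log n$ w.h.p.

**Remark A.1.** By localization, setting $a,b,\theta$ equal to zero after a stopping time and truncating $Y_0$, we may assume that $|Y|,|a|,|b|,|\theta|\le R$ for a constant $R$. This is legitimate because every bound below concerns a fixed sequence of functions of the returns. Put
$$\hat W_i=\sqrt n\,\Delta_iW,\qquad \varepsilon_i=\sqrt n\,e^{-Y_{t_{i-1}}/2}\Delta_iX .$$
Then $\varepsilon_i-\hat W_i=O(n^{-1/2})$ in every $L^p$, uniformly in $i$.

**Remark A.2.** On a grid of mesh $h$, let $\theta^h_t$ be the average of $\theta$ over the grid interval preceding the one that contains $t$, and zero on the first interval. By the continuity of translations in $L^2$ and dominated convergence,
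$$\mathbb E\int_0^1|\theta^h_t-\theta_t|^2dt\to0\qquad(h\to0).\tag{A.1}$$

### A.1 Preliminary representation

Let $\varrho=\Gamma^{-1}\Lambda$ and
$$d\bar B^*=(I+\varrho\varrho^\top)^{-1/2}(\varrho\,d\bar W+d\bar B),\qquad d\bar W^*=(1+|\varrho|^2)^{-1/2}(d\bar W-\varrho^\top d\bar B).$$
These are independent Brownian motions. The state $S$ is a strong solution driven by $\bar B^*$, and $d\bar W=(1+|\varrho|^2)^{-1/2}(\varrho^\top d\bar B^*+d\bar W^*)$. Given $(S_0,\bar B^*)$, the returns of the model are therefore independent and Gaussian. Denoting their means and variances by $\bar m_i$ and $\bar v_i$,
$$p_n(x)=\bar{\mathbb E}\prod_{i=1}^n\phi(x_i-\bar m_i;\bar v_i),\qquad \bar v_i=\int_{t_{i-1}}^{t_i}\frac{e^{\bar Y_t}}{1+|\varrho(S_t)|^2}\,dt .\tag{A.2}$$
By the Markov property, the conditional density of a block of returns given the earlier ones is a mixture over $s$ of $p(\cdot\mid s)$, the density of that block when the model starts at $s$.

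### A.2 Step I. Fourier coefficients on a block

Fix $K\ge1$ and put
$$M=\lfloor K^{3/2}\rfloor,\qquad N=\lfloor K\sqrt n\rfloor,\qquad h=N/n,\qquad \beta_k=\frac{K}{\sqrt2\,\pi k}.$$
For $x\in\mathbb R^N$, $y\in\mathbb R$ and $1\le k\le M$, define
$$r=\frac{e^{-y}}h\sum_ix_i^2,\qquad w_k=e^{-y/2}\sqrt{\frac2h}\sum_i\sin\frac{\pi k(i-\frac12)}N\,x_i,\qquad \xi_k=-\frac{ne^{-y}}{\sqrt N}\sum_i\cos\frac{\pi k(i-\frac12)}N\,x_i^2 .$$
The corresponding statistics of the driving noise are
$$(w_k^0,\omega_k)=\sqrt{\frac2h}\int_0^h\sin\frac{\pi kt}h\,d(W_t,B_t),\qquad \eta_k=-\frac1{\sqrt N}\sum_{i\le N}\cos\frac{\pi k(i-\frac12)}N\,(\hat W_i^2-1).$$
The vector $(w^0,\omega,\eta)$ is independent of $\mathcal F_0$. Its entries are uncorrelated with unit variance for large $n$, and by Lyapunov's theorem it converges in law to $\mathcal N(0,I_{3M})$.

**Lemma A.3.** *Assume the bounds of Remark A.1. Let $\theta^\circ=(\lambda^\circ,\kappa^\circ)$ be $\mathcal F_0$-measurable with $|\theta^\circ|\le R$. Evaluate $r,w,\xi$ at the first $N$ returns and at $y=Y_0$. Then $\|r-1\|_p\le C_pn^{-1/4}$ for all $p$, and*
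$$\|w_k-w_k^0\|_2+\big\|\xi_k-\beta_k(\lambda^\circ w_k^0+\kappa^\circ\omega_k)-\eta_k\big\|_2\le Cn^{-1/4}+C\Big(\frac1h\,\mathbb E\int_0^h|\theta_t-\theta^\circ|^2dt\Big)^{1/2}.$$
*The constants depend only on $R$, $K$ and $p$.*

*Proof.* On $[0,h]$ we have $Y_t-Y_0=O(n^{-1/4})$ in every $L^p$. This gives the claim for $w_k$, and also
$$ne^{-Y_0}(\Delta_iX)^2=\hat W_i^2+(Y_{t_{i-1}}-Y_0)+(Y_{t_{i-1}}-Y_0)(\hat W_i^2-1)+O(n^{-1/2}).$$
The claim for $r$ follows.

In $\xi_k$ the cosines sum to zero, so the first term contributes $\eta_k$. The third term is a martingale difference, so the last two terms contribute $O(n^{-1/4})$. Up to $O(n^{-1/4})$, the second term contributes
$$-\frac{\sqrt N}h\int_0^h\cos\frac{\pi kt}h\,(Y_t-Y_0)\,dt=\frac{\sqrt N}{\pi k}\int_0^h\sin\frac{\pi kt}h\,dY_t .$$
The drift of $Y$ gives $O(n^{-1/4})$ in this integral. Replace $\theta_t$ by $\theta^\circ$ using the Itô isometry, and note that $\sqrt{Nh/2}/(\pi k)=\beta_k+O(n^{-1/2})$. ∎

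### A.3 Step II. The upper bound

**Proposition A.4.** *Let $\epsilon>0$.*

*(i) For any probability densities $\tilde p_n$, w.h.p.*
$$\ell_n^*-\log\tilde p_n(\mathbf X_n)\ge\sqrt n\Big(\frac1{2\sqrt2}\int_0^1\kappa_t\,dt-\epsilon\Big).$$

*(ii) Consider a family of models that satisfy (M.I) and (M.II) with common bounds. Let $\mathcal A(y)$ be the closure of the set of all their values $\bar\theta(y,z)$. If each $\tilde p_n$ is a mixture of their likelihoods, then w.h.p.*
$$\ell_n^*-\log\tilde p_n(\mathbf X_n)\ge\sqrt n\Big(\int_0^1\min_{\bar\theta\in\mathcal A(Y_t)}c(\theta_t,\bar\theta)\,dt-\epsilon\Big).$$

*Proof.* For $w,\xi,\omega\in\mathbb R^M$, put
$$F_\theta(\xi\mid w,\omega)=\prod_k\phi\big(\xi_k-\beta_k(\lambda w_k+\kappa\omega_k);1\big),\qquad F_\theta(\xi\mid w)=\prod_k\phi\big(\xi_k-\beta_k\lambda w_k;1+\beta_k^2\kappa^2\big).$$
The second function is the mean of the first over $\omega\sim\mathcal N(0,I_M)$. Define
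$$\Psi(w,\xi,\omega;y,\theta)=\log F_\theta(\xi\mid w,\omega)-\max_{\bar\theta\in\mathcal A(y)}\log F_{\bar\theta}(\xi\mid w),$$
with $\mathcal A(y)$ replaced by $\{\theta\}$ in case (i). Dividing by the maximal null likelihood is the device of Wasserman, Ramdas and Balakrishnan (2020).

By (M.II), $\mathcal A(y)$ is a compact subset of $\mathbb R\times(0,\infty)$ and is continuous in $y$ for the Hausdorff distance. Hence $\Psi$ is continuous. Let $\Psi_A$ be its truncation to $[-A,A]$. With $r,w,\xi$ computed from $(x,y)$, set
$$\varphi(x,\omega;y,\theta)=\mathbf 1\{|r-1|\le n^{-1/8}\}\exp\Psi_A(w,\xi,\omega;y,\theta).$$
Let $\bar\varphi(x;y,\theta)$ be its mean over $\omega\sim\mathcal N(0,I_M)$.

*(a) The mean of the test under the model.* In case (i), $\bar\varphi\le e^{-A}+1\le2$ everywhere. In case (ii), we claim that for large $n$
$$\int\bar\varphi(x;y,\theta)\,p(x\mid s)\,dx\le3\tag{A.3}$$
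for all members of the family, all $s\in\mathcal S$ and all $|y|,|\theta|\le R$.

Take any sequence of members and of points $(s_n,y_n,\theta_n)$. Passing to a subsequence, assume that $y_n\to y$, $\theta_n\to\theta$ and $s_n^1\to y'\in[-\infty,\infty]$. By (M.II), Doob's inequality and the strong Markov property, $\bar Y$ crosses a given unit interval before time $h$ with probability tending to zero, uniformly in the starting point. There are three cases.

- Suppose $y'=+\infty$. For any $y_0$, w.h.p. $\bar Y\ge y_0$ on $[0,h]$. By (A.2) and the boundedness of $\varrho$, the statistic $r$ then conditionally dominates, in the stochastic order, $C^{-1}e^{y_0}\chi^2_N/N$. Taking $y_0$ large, the indicator in $\varphi$ vanishes w.h.p.
- Suppose $y'=-\infty$. For any $y_0$, w.h.p. $\bar Y\le-y_0$ on $[0,h]$. For the price stopped when this fails, $\bar b$ is bounded and $\bar{\mathbb E}r\le Ce^{-y_0}+o(1)$. As $y_0$ is arbitrary, the indicator again vanishes w.h.p.
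- Suppose $y'$ is finite. Localize the model when $|\bar Y-s_n^1|$ reaches $1$, and apply Lemma A.3 with $\theta^\circ=\bar\theta(s_n)$. Its error term tends to zero by (M.II). Hence $r\to e^{y'-y}$, and the indicator vanishes w.h.p. unless $y'=y$.

If $y'=y$, we may assume that $\bar\theta(s_n)\to\bar\theta\in\mathcal A(y)$. Then $(w,\xi)$ converges in law to a pair with $w\sim\mathcal N(0,I_M)$ and conditional density $F_{\bar\theta}(\xi\mid w)$. The upper limit of the integral in (A.3) is therefore at most $e^{-A}+\mathbb E[F_\theta(\xi\mid w)/F_{\bar\theta}(\xi\mid w)]\le2$. In all other cases the integral tends to zero, because $\bar\varphi\le e^A$. This proves (A.3).

*(b) A product bound.* Split the returns into $J=\lfloor n/N\rfloor$ blocks, starting at the times $T_j=jh$, and a remainder. Let $\varphi_j$ be $\varphi$ evaluated at the returns and the coefficients $\omega$ of block $j$, and at $(y,\theta)=(Y_{T_j},\theta^h_{T_j})$.

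Let $f_i$ be the conditional densities of Lemma B.1. Let $\tilde p_{n,j}$ be the conditional density of block $j$ given the earlier returns, under a single member of the family in case (ii).

Condition on $\mathcal F_{T_j}\vee\sigma(B)$ and integrate out the returns of the block, from the last to the first. Then integrate out $\omega$, which is independent of $\mathcal F_{T_j}$. This gives
$$\mathbb E\Big[\frac{\tilde p_{n,j}\,\varphi_j}{\prod_{i\in\text{block }j}f_i(\Delta_iX)}\,\Big|\,\mathcal F_{T_j}\Big]\le\int\tilde p_{n,j}(x)\,\bar\varphi(x;Y_{T_j},\theta^h_{T_j})\,dx\le3 .$$
The ratio on the left is $\mathcal F_{T_{j+1}}$-measurable. The same argument applies to the remainder, with $\varphi=1$ and the bound $1$. Therefore
$$\mathbb E\Big[\frac{\tilde p_n(\mathbf X_n)\prod_j\varphi_j}{\prod_if_i(\Delta_iX)}\Big]\le3^J .$$
This inequality is linear in $\tilde p_n$, so it extends to mixtures. Together with Lemma B.1, it gives
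$$\ell_n^*-\log\tilde p_n(\mathbf X_n)\ge\sum_j\log\varphi_j-J\log3-O_{\mathbb P}(\log n).\tag{A.4}$$

*(c) The value of the test under the true law.* By Lemma A.3 and a union bound, all the indicators equal one w.h.p. Let $\psi_A(y,\theta)$ and $\psi(y,\theta)$ be the means of $\Psi_A$ and $\Psi$ when $w,\omega,\eta$ are independent standard normal vectors and $\xi_k=\beta_k(\lambda w_k+\kappa\omega_k)+\eta_k$.

The function $\Psi_A$ is bounded and continuous. By Lemma A.3 and (A.1), replacing $(w,\xi)$ by their approximations changes $J^{-1}\sum_j\log\varphi_j$ by $o_{\mathbb P}(1)$. After this replacement, the conditional mean of the $j$th term given $\mathcal F_{T_j}$ is $\psi_A(Y_{T_j},\theta^h_{T_j})+o(1)$, uniformly in $j$. The martingale law of large numbers and (A.1) give
$$\frac1J\sum_j\log\varphi_j\to\int_0^1\psi_A(Y_t,\theta_t)\,dt\quad\text{in probability}.$$
Since $J/\sqrt n\to1/K$, and $\psi_A\to\psi$ boundedly as $A\to\infty$, it remains by (A.4) to find the limit of $\psi/K$.

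*(d) The limit $K\to\infty$.* We have $\Psi=\min_{\bar\theta}\sum_{k\le M}\Psi^k(\bar\theta)$, with independent summands
$$\Psi^k(\bar\theta)=\frac12\Big[\log(1+\beta_k^2\bar\kappa^2)+\frac{(\xi_k-\beta_k\bar\lambda w_k)^2}{1+\beta_k^2\bar\kappa^2}-\eta_k^2\Big].$$
Their means are
$$\frac12\Big[\log(1+\beta_k^2\bar\kappa^2)+\frac{\beta_k^2\big((\lambda-\bar\lambda)^2+\kappa^2-\bar\kappa^2\big)}{1+\beta_k^2\bar\kappa^2}\Big].$$
Since $M/K\to\infty$, the sum of these means divided by $K$ is a Riemann sum on $(0,\infty)$. We have
$$\int_0^\infty\log\Big(1+\frac{\bar\kappa^2}{2\pi^2x^2}\Big)dx=\frac{\bar\kappa}{\sqrt2},\qquad\int_0^\infty\frac{dx}{2\pi^2x^2+\bar\kappa^2}=\frac1{2\sqrt2\,\bar\kappa},$$
and both integrands are monotone. The Riemann sum therefore converges to $c(\theta,\bar\theta)$, uniformly on compact sets with $\bar\kappa>0$.

In case (i) only the logarithm remains. Then $\psi/K$ increases to no more than, and converges to, $\kappa/(2\sqrt2)$, which proves (i).

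In case (ii), take a compact rectangle in $\mathbb R\times(0,\infty)$ containing all the sets $\mathcal A(y)$, $|y|\le R$. On it, $\Psi^k$ and its first two derivatives in $\bar\theta$ have variances bounded uniformly in $k$ and $K$. By Sobolev's inequality, the supremum of the centered sum has mean $O(\sqrt M)=o(K)$. Hence $\psi/K\to\min_{\mathcal A(y)}c(\theta,\cdot)$ uniformly, which proves (ii). ∎

### A.4 Step III. A latent path that tracks the true variance

Fix a deterministic Lipschitz path $z:[0,1]\to\mathcal Z$, and put
$$s_i=(Y_{t_i},z_{t_i}),\qquad \mathcal C_z=\int_0^1c\big(\theta_t,\bar\theta(Y_t,z_t)\big)\,dt .$$
Let $\mathcal K\subset\mathcal S$ be a compact neighborhood of $[-R,R]\times z([0,1])$. We write $\Lambda_i,\Gamma_i,\bar\lambda_i,\bar\kappa_i$ for the values of the coefficients at $s_{i-1}$.

Vectors are split as $(x^1,x^2)\in\mathbb R\times\mathbb R^{d-1}$. The lower right block of $\Gamma$ is $\Gamma_{22}$, and $\mathbf e$ is the first basis vector. If $d=1$, second components are absent.

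We write $x\prec y$ if, for every $\epsilon>0$, w.h.p. $|x|\le n^\epsilon y$ simultaneously for all indices and all intervals of indices $I$ involved. A sequence is *balanced* if $\sum_{i\in I}x_i\prec|I|^{1/2}$. By Burkholder's inequality and a union bound, martingale differences with bounded moments of all orders are balanced. Likewise, $s_j-s_i\prec(|j-i|/n)^{1/2}$.

*The linear smoother.* Let $\zeta_1,\dots,\zeta_n$ be independent standard normal vectors in $\mathbb R^d$, independent of $\mathcal F_1$. Define
$$\nu_i=\bar\lambda_i\hat W_i-\sqrt n\int_{t_{i-1}}^{t_i}(\lambda_t\,dW_t+\kappa_t\,dB_t),\qquad\tilde\nu_i=\nu_i+\bar\kappa_i\zeta_i^1,\qquad\mu_i=\frac{\hat W_i^2-1}2-\frac{\nu_i}{\sqrt2\,\bar\kappa_i}.$$
These three sequences are balanced. Next put
$$\alpha_i=\frac{\bar\kappa_i}{\sqrt{2n}},\qquad\Phi_{k,i}=\prod_{l=k+1}^{i-1}(1-\alpha_l),\qquad g_k=\sqrt2\,\alpha_k\sum_{i=k+1}^n\Phi_{k,i}\,\mu_i .$$
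Note that $g_k$ depends on future data. Starting from $L_0=0$, let
$$u_i=g_i-L_{i-1}/\sqrt2,\qquad L_i=L_{i-1}+n^{-1/2}(\tilde\nu_i+\bar\kappa_iu_i).\tag{A.5}$$
Equivalently, $L_i=(1-\alpha_i)L_{i-1}+n^{-1/2}(\tilde\nu_i+\bar\kappa_ig_i)$. Apply Lemma B.3(ii) backward in time to the sum defining $g$, and then forward to $L$. This gives
$$g_i,\ L_i,\ u_i\prec n^{-1/4},\qquad L_i-L_{i-1}\prec n^{-1/2}.\tag{A.6}$$

*The latent path.* Draw $\tilde S_0$ uniformly from the ball of radius $1/n$ around $s_0$, independently of $\zeta$. Write $\tilde S_i-s_i=(U_i,V_i)$, and define recursively
$$\tilde\varepsilon_i=\varepsilon_ie^{-U_{i-1}/2},\qquad\delta_i=\Big(g_i-U_{i-1}/\sqrt2,\ -n^{-1/20}\,\Gamma_{22}(\tilde S_{i-1})^{-1}V_{i-1}\Big),$$
$$\tilde S_i=\tilde S_{i-1}+n^{-1/2}\big[\Lambda(\tilde S_{i-1})\tilde\varepsilon_i+\Gamma(\tilde S_{i-1})(\zeta_i+\delta_i)\big].$$
Outside $\mathcal K$, use $\Lambda=0$ and $\Gamma=I$ in this recursion. Given $\mathcal F_1$, the sequence $\tilde S$ is a Markov chain with Gaussian transitions.

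**Lemma A.5.** *Let $D_i=U_i-L_i$. Then*
$$D_i\prec n^{-7/20},\qquad D_i-D_{i-1}\prec n^{-7/10},\qquad V_i\prec n^{-9/40}.$$
*In particular, w.h.p. $\tilde S$ stays in $\mathcal K$.*

*Proof.* Let $\tau$ be the first index with $|D_\tau|>n^{-1/4}$ or $|V_\tau|>n^{-1/5}$. It suffices to prove the bounds for $i\le\tau\wedge n$, since they then force $\tau>n$ w.h.p. For such $i$,
$$\tilde S_{i-1}-s_{i-1}\prec n^{-1/5},\qquad\delta_i\prec n^{-1/4},\qquad\tilde S_i-\tilde S_{i-1}\prec n^{-1/2}.$$
As $\Gamma$ is lower triangular and $\delta_i^1=u_i-D_{i-1}/\sqrt2$,
$$\sqrt n(\tilde S_i-\tilde S_{i-1})=\Lambda_i\hat W_i+\Gamma_i\zeta_i+\Gamma_i\mathbf e\,(u_i-D_{i-1}/\sqrt2)-n^{-1/20}(0,V_{i-1})+\mathcal E_i,\tag{A.7}$$
where
$$\mathcal E_i=\big(\Lambda(\tilde S_{i-1})e^{-U_{i-1}/2}-\Lambda_i\big)\hat W_i+\big(\Gamma(\tilde S_{i-1})-\Gamma_i\big)(\zeta_i+\delta_i^1\mathbf e)+\Lambda(\tilde S_{i-1})e^{-U_{i-1}/2}(\varepsilon_i-\hat W_i).$$
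The two differences of coefficients are $\prec n^{-1/5}$, and their increments are $\prec n^{-1/2}$. Apply Lemma B.3(i) to the terms with $\hat W_i$ and $\zeta_i$, and bound the others directly. We obtain
$$\sum_{i\in I}\mathcal E_i\prec n^{-1/5}|I|^{1/2}+n^{-7/20}|I| .\tag{A.8}$$

Subtracting $\Delta_iY$ and (A.5) from the first component of (A.7) gives
$$D_i=(1-\alpha_i)D_{i-1}+n^{-1/2}\mathcal E_i^1+O(1/n).$$
Lemma B.3(ii), with windows of length $C\sqrt n$, and (A.8) give $D_i\prec n^{-7/20}$. The recursion then gives $D_i-D_{i-1}\prec n^{-7/10}$.

The second component of (A.7) is a recursion for $V$ with contraction rate $n^{-11/20}$. By Lemma B.3(ii), we need its forcing terms, multiplied by $\sqrt n$, to have sums $\prec n^{11/40}$ over intervals with $|I|\le n^{11/20}$. The terms $\Lambda_i\hat W_i+\Gamma_i\zeta_i$ are balanced. The terms involving $D$, $\mathcal E$ and the increments of $z$ have sums $\prec n^{1/5}$.

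For the remaining term, write $\Gamma_i\mathbf e\,u_i=(\Gamma_i\mathbf e/\bar\kappa_i)\,\bar\kappa_iu_i$. The first factor oscillates by $\prec n^{-9/40}$ over $I$, so freezing it costs $\prec|I|\,n^{-9/40}n^{-1/4}\le n^{3/40}$. By (A.5) and (A.6), $\sum_I\bar\kappa_iu_i\prec n^{1/4}+|I|^{1/2}$. Thus $V_i\prec n^{-1/2+11/40}=n^{-9/40}$. ∎

### A.5 Step IV. The lower bound

**Proposition A.6.** *For each $\epsilon>0$, w.h.p. $\log p_n(\mathbf X_n)\ge\ell_n^*-\sqrt n(\mathcal C_z+\epsilon)$.*

*Proof.* W.h.p., $\max_i|(\tilde\varepsilon_i,\zeta_i+\delta_i)|\le C_0\sqrt{\log n}$ for a constant $C_0$. Let $k_n$ and $P$ be given by Lemma B.2 for this $C_0$.

Let $\mathcal W$ be the ratio of $p_0(\tilde S_0)\prod_ik_n(\tilde S_{i-1};\Delta_iX,\tilde S_i)$ to the conditional density of $\tilde S$ given $\mathcal F_1$, evaluated at $\tilde S$. By Lemma B.2, and since $\mathbf X_n$ has a density, $\mathbb E[\mathcal W\mid\mathcal F_1]\le p_n(\mathbf X_n)$ almost surely. Hence $\log p_n(\mathbf X_n)\ge\log\mathcal W-\log n$ w.h.p.

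The determinants of $\Gamma$ cancel in $\mathcal W$, and w.h.p.
$$\begin{aligned}\log\mathcal W-\ell_n^*={}&-\frac12\sum_i\big[U_{i-1}+\varepsilon_i^2(e^{-U_{i-1}}-1)\big]-\sum_i\Big(\delta_i\cdot\zeta_i+\frac{|\delta_i|^2}2\Big)\\&+\frac1{\sqrt n}\sum_iP(\tilde S_{i-1},\tilde\varepsilon_i,\zeta_i+\delta_i)+O(\log^2n).\end{aligned}\tag{A.9}$$

*(a) Linearization.* In the last sum, replacing the arguments by $(s_{i-1},\hat W_i,\zeta_i)$ costs $\prec n^{3/10}$. Since $P$ is odd, what remains is a martingale of size $O_{\mathbb P}(1)$.

The sum $\sum\delta_i\cdot\zeta_i$ is a martingale given $\mathcal F_1$, with $\sum|\delta_i|^2\prec\sqrt n$. By Lenglart's inequality it is $o_{\mathbb P}(\sqrt n)$. By Lemma A.5,
$$\sum|\delta_i^2|^2\prec n^{9/20},\qquad\sum\big((\delta_i^1)^2-u_i^2\big)\prec n^{2/5}.$$

By Taylor's formula, the first term of (A.9) equals $\sum[\frac12U_{i-1}(\hat W_i^2-1)-\frac14U_{i-1}^2\hat W_i^2]$ up to $\prec n^{1/4}$. Replacing $U^2$ by $L^2$ costs $\prec n^{2/5}$. Lemma B.3(i), with Lemma A.5 and (A.6), gives
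$$\sum D_{i-1}(\hat W_i^2-1)\prec n^{19/40},\qquad\sum L_{i-1}^2(\hat W_i^2-1)\prec n^{3/8}.$$
All these errors are $o_{\mathbb P}(\sqrt n)$. Therefore $\log\mathcal W-\ell_n^*=\mathcal L+o_{\mathbb P}(\sqrt n)$, where
$$\mathcal L=\sum_i\Big[\tfrac12L_{i-1}(\hat W_i^2-1)-\tfrac14L_{i-1}^2-\tfrac12u_i^2\Big].$$

*(b) Completing the square.* We have $\frac14L_{i-1}^2+\frac12u_i^2=\frac12g_i^2-L_{i-1}u_i/\sqrt2$. Squaring (A.5) gives
$$\frac{L_{i-1}u_i}{\sqrt2}=\frac{\sqrt n\,(L_i^2-L_{i-1}^2)}{2\sqrt2\,\bar\kappa_i}-\frac{L_{i-1}\tilde\nu_i}{\sqrt2\,\bar\kappa_i}-\frac{(\tilde\nu_i+\bar\kappa_iu_i)^2}{2\sqrt{2n}\,\bar\kappa_i}.$$
The sequence $\sqrt n(1/\bar\kappa_i-1/\bar\kappa_{i+1})$ is balanced. By summation by parts and Lemma B.3(i), the first terms on the right have sum $\prec n^{3/8}$. Dropping $u_i$ from the last terms costs $\prec n^{1/4}$. Also, $\sum L_{i-1}\zeta_i^1=o_{\mathbb P}(\sqrt n)$, being a martingale given $\mathcal F_1$. Hence
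$$\mathcal L=\sum L_{i-1}\mu_i-\frac12\sum g_i^2-\frac1{2\sqrt{2n}}\sum\frac{\tilde\nu_i^2}{\bar\kappa_i}+o_{\mathbb P}(\sqrt n).$$

Solving the recursion, we write $L=L'+L''$ with
$$L'_{i-1}=n^{-1/2}\sum_{k<i}\Phi_{k,i}\tilde\nu_k,\qquad L''_{i-1}=\sum_{k<i}\Phi_{k,i}\sqrt2\,\alpha_kg_k .$$
The process $L'$ is adapted to $\mathcal F_{t_i}\vee\sigma(\zeta)$ and is $\prec n^{-1/4}$. So $\sum L'_{i-1}\mu_i$ is a martingale of size $o_{\mathbb P}(\sqrt n)$. Exchanging the order of summation gives $\sum L''_{i-1}\mu_i=\sum g_k^2$. Thus
$$\mathcal L=\frac12\sum g_i^2-\frac1{2\sqrt{2n}}\sum\frac{\tilde\nu_i^2}{\bar\kappa_i}+o_{\mathbb P}(\sqrt n).\tag{A.10}$$

*(c) The two quadratic sums.* Expanding the square gives $\sum g_i^2=\sum H_i\mu_i^2+2\sum\mathcal N_i\mu_i$, where $H_1=\mathcal N_1=0$ and
$$H_{i+1}=(1-\alpha_i)^2H_i+2\alpha_i^2,\qquad\mathcal N_{i+1}=(1-\alpha_i)(\mathcal N_i+H_i\mu_i).$$
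Both $H_i$ and $\mathcal N_i$ are $\mathcal F_{t_{i-1}}$-measurable, and $0\le H_i\le Cn^{-1/2}$. Lemma B.3(ii) gives $\mathcal N_i\prec n^{-1/4}$, so the martingale $\sum\mathcal N_i\mu_i$ is $o_{\mathbb P}(\sqrt n)$. Moreover,
$$H_{i+1}-\alpha_{i+1}=(1-\alpha_i)^2(H_i-\alpha_i)+\alpha_i^3+\alpha_i-\alpha_{i+1}.$$
The same lemma gives $H_i-\alpha_i\prec n^{-3/4}+n^{-1/2}e^{-i/(C\sqrt n)}$. Therefore
$$\sum g_i^2=\frac1{\sqrt{2n}}\sum\bar\kappa_i\mu_i^2+o_{\mathbb P}(\sqrt n).$$

By (A.1), we may replace $\theta_t$ by $\theta_t^{1/n}$ in the averages of $\bar\kappa_i\mu_i^2$ and $\tilde\nu_i^2/\bar\kappa_i$. Then $\nu_i$ is conditionally Gaussian and uncorrelated with $\hat W_i^2-1$. The conditional means of these two quantities are $2\sqrt2\,c$ and $4\sqrt2\,c$, where $c=c(\theta^{1/n}_{t_{i-1}},\bar\theta(s_{i-1}))$. By the law of large numbers,
$$\frac1n\sum\bar\kappa_i\mu_i^2\to2\sqrt2\,\mathcal C_z,\qquad\frac1n\sum\frac{\tilde\nu_i^2}{\bar\kappa_i}\to4\sqrt2\,\mathcal C_z .$$
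Substituting in (A.10) gives $\mathcal L=\sqrt n\,\mathcal C_z-2\sqrt n\,\mathcal C_z+o_{\mathbb P}(\sqrt n)$, as required. ∎

### A.6 Proof of Theorems 3.1 and 3.2

The upper bound in Theorem 3.1 is Proposition A.4(ii) for a single model.

For the lower bound, enumerate as $z^1,z^2,\dots$ the polygonal paths in $\mathcal Z$ with rational nodes. For each outcome and each $\epsilon>0$, the integrand of $\mathcal C$ has a measurable $\epsilon$-minimizer $t\mapsto z_t$. It can be approximated in measure by the polygonal paths, and $c(\theta_t,\bar\theta(Y_t,z))$ is bounded by (M.II). Hence $\min_{j\le m}\mathcal C_{z^j}$ decreases to $\mathcal C$ almost surely. Apply Proposition A.6 to $z^1,\dots,z^m$ and let $m\to\infty$.

The upper bounds in Theorem 3.2 are Proposition A.4(i). For the lower bound, any model satisfies $\mathbb E[p_n(\mathbf X_n)/q_n(\mathbf X_n)]\le1$. So $\log q_n\ge\log p_n-\log n$ at $\mathbf X_n$, w.h.p.

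Choose the driftless model with $d=3$ in which $Z=(\bar B^2,\bar B^3)+Z_0$ and
$$\bar\lambda=R\sin z_1,\qquad\bar\kappa=\epsilon+R\sin^2z_2 .$$
When $|\theta_t|\le R$, the value $(\lambda_t,\kappa_t+\epsilon)$ is allowed. On the event that this holds for all $t$, (3.1) gives $\mathcal C\le(2\sqrt2)^{-1}\int_0^1\kappa_t\,dt+\epsilon$. Apply Theorem 3.1, and let $R\to\infty$ and $\epsilon\to0$. ∎

### A.7 Proof of Corollary 3.5

We first show that $(\ell_n^*-\log q_n(\mathbf X_n))/\sqrt n$ is uniformly integrable. We have $\mathbb E[q_n(\mathbf X_n)/\prod f_i(\Delta_iX)]\le1$. By Lemma B.1, the negative part therefore tends to zero in $L^1$.

For the positive part, use blocks of $\lfloor\sqrt n\rfloor$ returns. Let $\tilde p_n$ predict the $i$th return by $\phi(\cdot\,;\hat v_i/n)$. Here $\hat v_i$ is the realized variance per unit time of the preceding block, projected on $[e^{-R},e^R]$, and $\hat v_i=1$ in the first block.

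The errors $x_i=\log\hat v_i-Y_{t_{i-1}}$ are bounded. By Lemma A.3, they are $O(n^{-1/4})$ in $L^4$ after the first block. Consequently
$$\ell_n^*-\log\tilde p_n(\mathbf X_n)=\frac12\sum\big[x_i+e^{-x_i}-1+(\varepsilon_i^2-1)(e^{-x_i}-1)\big]$$
is $O(\sqrt n)$ in $L^2$. Since $\mathbb E\log^+(\tilde p_n/q_n)(\mathbf X_n)\le1$, uniform integrability follows. Theorem 3.2 thus holds in $L^1$.

Finally, $b=0$ gives $\mathbb E[\varepsilon_i^2\mid\mathcal F_{t_{i-1}}]=1+O(1/n)$, and $t\mapsto\mathbb E[v_t-\log v_t]$ is Lipschitz. Hence
$$\mathbb E\Big[\ell_n^*-\sum\log\phi(\Delta_iX;1/n)\Big]=\frac n2\,\mathbb E\int_0^1(v_t-1-\log v_t)\,dt+O(1).\qquad∎$$

### A.8 Proof of Theorem 4.1 and Corollary 4.2

Fix $\epsilon>0$. By (P), we can cover $\Theta$ by finitely many cells, with points $\vartheta^j$, that have two properties for every outcome. First, $\mathcal C$ differs from $\mathcal C(\vartheta^j)$ by at most $\epsilon$ on cell $j$. Second, the integral in Proposition A.4(ii) for that cell is at least $\mathcal C(\vartheta^j)-\epsilon$.

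Apply that proposition to the normalized prior on the cell, and to the uniform law on its grid points. W.h.p., both the prior integral and the grid maximum of the likelihood over cell $j$ are at most
$$\exp\{\ell_n^*-\sqrt n(\mathcal C(\vartheta^j)-3\epsilon)\}.\tag{A.11}$$

In the other direction, Theorem 3.1 and Fubini's theorem show that
$$\Pi\{\vartheta:\log p_{n,\vartheta}(\mathbf X_n)<\ell_n^*-\sqrt n(\mathcal C(\vartheta)+\epsilon)\}\to0\quad\text{in probability},$$
while $\Pi\{\mathcal C<\mathcal C_{\min}+\epsilon\}>0$ almost surely. So the marginal likelihood is w.h.p. at least $\exp\{\ell_n^*-\sqrt n(\mathcal C_{\min}+3\epsilon)\}$. The grid maximum obeys the same bound, by Theorem 3.1 applied to a sufficiently fine finite subset of $\bigcup_n\Theta_n$. Comparison with (A.11) proves (i) and (ii).

For (iii), take boxes as cells, fix $r>\dim\Theta$, and write $\dot\ell=\nabla_\vartheta\log p_{n,\vartheta}$. Morrey's inequality, applied to $p_{n,\vartheta}^{1/r}$, gives for any $m>1$
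$$\sup_{\text{cell}}p_{n,\vartheta}\le C\int_{\text{cell}}(1+|\dot\ell|^r)\,p_{n,\vartheta}\,d\vartheta\le Ce^{\epsilon\sqrt n}\int_{\text{cell}}p_{n,\vartheta}\,d\vartheta+Ce^{-(m-1)\epsilon\sqrt n}\int_{\text{cell}}|\dot\ell|^{rm}p_{n,\vartheta}\,d\vartheta .$$
Proposition A.4(ii) bounds the first term. By (4.1), the last integral is at most a polynomial in $n$ times a probability density in $x$. By Proposition A.4(i), it is w.h.p. at most $e^{\ell_n^*+\epsilon\sqrt n}$. Since $\mathcal C$ is bounded, a large $m$ makes the second term negligible. Thus (A.11), with $4\epsilon$ in place of $3\epsilon$, bounds the supremum over the cell, and (iii) follows.

Corollary 4.2 follows from the identity
$$\mathcal C(\vartheta)=\frac{\int_0^1G(Y_t)\,dt}{4\sqrt2}\cdot\frac{(\vartheta_1-\vartheta_1^*)^2+(\vartheta_2^*)^2+\vartheta_2^2}{\vartheta_2}.$$

It remains to verify (4.1) for the log-normal model. There $\bar Y$ is a Gaussian process that is smooth in $\vartheta$, and Itô's formula removes the stochastic integral from $\bar m_i$. So $\bar m_i$ and $\bar v_i$ are smooth in $\vartheta$. The suprema over $\vartheta$ of their gradients and of $1/(n\bar v_i)$ have bounded moments of all orders.

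We may therefore differentiate (A.2) under the expectation. The score is the conditional mean, given the returns, of
$$\sum_i\big[\bar v_i^{-1/2}\chi_i\nabla\bar m_i+\tfrac12(\chi_i^2-1)\nabla\log\bar v_i\big],$$
where the $\chi_i$ are standard normal. Jensen's inequality gives (4.1). ∎

## Appendix B: some properties of short-time densities and sums

The first lemma uses a dyadic version of the coefficient-freezing argument of Fournier and Printems (2010).

**Lemma B.1.** *Assume the bounds of Remark A.1, and let $\mathcal G_t=\mathcal F_t\vee\sigma(B)$. Then $\Delta_iX$ has a conditional density $f_i$ given $\mathcal G_{t_{i-1}}$, which can be chosen $\mathcal F_{t_i}$-measurable, and*
$$\mathbb E\Big|\sum_i\log f_i(\Delta_iX)-\ell_n^*\Big|\le C\log n .$$
*In particular $\mathbf X_n$ has a density. By localization, this last statement holds under (A.I).*

*Proof.* The increments of $W$ after $t$ are independent of $\mathcal G_t$. Put $\sigma=e^{Y/2}$, $\tau_k=t_i-2^{-k}/n$ and
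$$x_k=X_{\tau_k}-X_{t_{i-1}}+\sigma_{\tau_k}(W_{t_i}-W_{\tau_k}),\qquad k\ge0 .$$
Then $x_k\to\Delta_iX$. The conditional density $f^{(k)}$ of $x_k$ given $\mathcal G_{t_{i-1}}$ is at most $C2^{k/2}\sqrt n$, and $f^{(0)}=\phi(\cdot\,;v_{t_{i-1}}/n)$.

Given $\mathcal G_{\tau_{k+1}}$, both $x_k$ and $x_{k+1}$ are Gaussian. With $\Delta=2^{-k-1}/n$, their variances are $\sigma_{\tau_k}^2\Delta$ and $\sigma^2_{\tau_{k+1}}\Delta$, and their means differ by $O(\Delta)$ in $L^2$. Their squared Hellinger distance therefore has mean $O(\Delta)$.

By convexity, the same bound holds for $f^{(k)}$ and $f^{(k+1)}$. So $\sqrt{f^{(k)}}$ converges in $L^2(\mathbb P\otimes dx)$. The square $f_i$ of its limit is the required density, and
$$\mathbb E\int\big(\sqrt{f_i}-\sqrt{f^{(k)}}\big)^2dx\le C2^{-k}/n .\tag{B.1}$$
The increments of $B$ after $t_i$ are independent of $\mathcal F_{t_i}$, which gives the measurability.

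On $\{f_i\ge4f^{(k)}\}$ we have $f_i\le4(\sqrt{f_i}-\sqrt{f^{(k)}})^2$. Hence (B.1) gives
$$\mathbb P\big(f_i(\Delta_iX)>C2^{k/2}\sqrt n\big)\le C2^{-k}.$$
The variable $n(\Delta_iX)^2$ has an exponential tail. Therefore $l_i=\log(f_i/f^{(0)})(\Delta_iX)$ satisfies $\mathbb P(l_i>u)\le Ce^{-u/C}$.

Now use $x\log x-x+1\le C(\sqrt x-1)^2(1+\log^+x)$ for $x\le e^u$, and $x\log x-x+1\le x\log x$ for $x>e^u$. Taking $u$ to be a large multiple of $\log n$, (B.1) yields
$$\mathbb El_i\le C(1+u)/n+\mathbb E[l_i;\,l_i>u]\le C(\log n)/n .$$
Finally, $\mathbb E\exp(-\sum l_i)\le1$ gives $\mathbb E(\sum l_i)^-\le1$, and the claim follows. ∎

**Lemma B.2.** *Assume (M.I). Let $\mathcal K\subset\mathcal S$ be compact, let $C_0>0$, and put $\Sigma(s)=\begin{pmatrix}e^{y/2}&0\\\Lambda(s)&\Gamma(s)\end{pmatrix}$. There are a constant $C$ and an odd polynomial $P(s,\cdot)$ on $\mathbb R^{1+d}$, with coefficients smooth in $s$, with the following property. For large $n$ and $s\in\mathcal K$, the law of $(\bar X_{1/n}-\bar X_0,S_{1/n})$ given $S_0=s$ dominates the measure with density*
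$$k_n(s;x,s')=\frac{(n/2\pi)^{(d+1)/2}}{\det\Sigma(s)}\exp\Big(-\frac{|u|^2}2+\frac{P(s,u)}{\sqrt n}-\frac{C\log^2n}n\Big)\mathbf 1\{|u|\le C_0\sqrt{\log n}\},$$
*where $u=\sqrt n\,\Sigma(s)^{-1}(x,s'-s)$. We set $k_n=0$ for $s\notin\mathcal K$.*

*Proof.* Take a relatively compact open neighborhood $O$ of $\{0\}\times\mathcal K$ in $\mathbb R\times\mathcal S$. Extend the coefficients of $(\bar X,S)$ from $O$ to smooth elliptic coefficients on a torus.

We use the heat kernel expansion of Berline, Getzler and Vergne (1992, Theorem 2.30). For every large $m$, the transition density of the extended diffusion equals
$$(2\pi t)^{-(d+1)/2}e^{-\mathrm{dist}(\mathbf x,\mathbf x')^2/2t}\sum_{j=0}^mt^jA_j(\mathbf x,\mathbf x')+O(t^{m-(d+1)/2}),$$
uniformly in $\mathbf x,\mathbf x'$ as $t\to0$. Here $\mathrm{dist}$ is the Riemannian distance of $(\Sigma\Sigma^\top)^{-1}$, the $A_j$ are smooth, and $A_0(\mathbf x,\mathbf x)=1/\det\Sigma$.

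Away from the diagonal, this density is smaller than any power of $t$. By the strong Markov property, killing at the exit from $O$ changes it by such an amount when $\mathbf x'$ stays away from $\partial O$. The law of the original diffusion dominates that of the killed one.

For $t=1/n$ and $|u|\le C_0\sqrt{\log n}$, the Gaussian factor is at least a fixed negative power of $n$. For large $m$, the additive errors and the terms with $j\ge1$ are therefore relative errors $O(1/n)$.

Taylor's formula shows that $n\,\mathrm{dist}^2$ equals $|u|^2$, plus $n^{-1/2}$ times a cubic form in $u$, plus $O(|u|^4/n)$. It also shows that $\log A_0$ equals $-\log\det\Sigma(s)$, plus $n^{-1/2}$ times a linear form in $u$, plus $O(|u|^2/n)$. These two forms give $P$. ∎

**Lemma B.3.** *(i) Suppose that $|\sum_{i\in I}x_i|\le L|I|^{1/2}$ for all intervals $I$, that $|y_i|\le A$, and that $|y_{i+1}-y_i|\le A'\le A$. Then*
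$$\Big|\sum_{i\in I}y_ix_i\Big|\le CL\big(A|I|^{1/2}+\sqrt{AA'}\,|I|\big).$$

*(ii) If $x_i=(1-\alpha_i)x_{i-1}+y_i$ with $1/m\le\alpha_i\le1$, then*
$$|x_i|\le e^{-i/m}|x_0|+C\max_{I\subset[1,i],\ |I|\le m}\Big|\sum_{l\in I}y_l\Big| .$$

*Proof.* (i) Put $m=\lceil A/A'\rceil$ and cut $I$ into at most $1+|I|/m$ pieces of length at most $m$. On each piece the variation of $y$ is at most $A$. Summation by parts bounds the contribution of a piece by $2AL(m\wedge|I|)^{1/2}$.

(ii) Solve the recursion and cut $[1,i]$, from the right, into pieces of length $\lfloor m\rfloor$. The weights of the $y_l$ are monotone in $l$. On the $k$th piece, $k\ge0$, they are at most $e^{-k/2}$. Sum by parts on each piece. ∎
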